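\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Nor}{\mathrm{Nor}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\git}{/\!\!/}

\title{Lifting metrics and tensors from non-orbifold quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem2}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\maketitle

\section{Introduction and Main Results}

Let a Lie group $G$ act smoothly and properly on a manifold $M$, with $M/G$ connected, and let $M_\pr$ be the union of the principal orbits. A smooth $G$-invariant metric on $M$ \emph{induces} a Riemannian metric on the manifold $M_\pr/G$, namely the one that makes the projection a Riemannian submersion. This metric determines the orbital distance on all of $M/G$. K.~Grove asked which metrics are induced in this way.

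R.~Mendes \cite{Mendes12,Mendes16} answered the question when $M/G$ is a Riemannian orbifold: the induced metrics are the smooth orbifold metrics. By \cite{LT}, this is the case in which all slice representations are polar. The hypothesis is restrictive, and fails already for the Hopf action of $S^1$ on $\C^2$. We know of no answer in the literature beyond it.

Here we allow arbitrary singularities in the interior of $M/G$, and also along part of its boundary. Call $x\in M$ a \emph{boundary point} if its slice representation is the sum of a trivial representation and a representation $\R^m$, $m\geq1$, that is transitive on the unit sphere. The orbits of these points form the strata of codimension one in $M/G$. Call the boundary point \emph{thin} if $m\leq2$ and \emph{thick} if $m\geq 3$. Our only hypothesis is:
\begin{itemize}
\item[$(*)$] the slice representation is polar at each point in the closure of the set of thick boundary points.
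\end{itemize}
Fix one invariant metric on $M$, and let $g_0$ be the metric it induces.

\begin{theorem}\label{metrics}
Assume $(*)$. A Riemannian metric $g$ on $M_\pr/G$ is induced by a smooth $G$-invariant metric on $M$ if and only if
\begin{itemize}
\item[(a)] for every $f\in C^\infty(M)^G$, the function $|df|_g^2$ extends smoothly from $M_\pr$ to $M$; and
\item[(b)] every point of $M/G$ has a neighbourhood on whose principal part $C^{-1}g_0\leq g\leq Cg_0$, for some $C>0$.
\end{itemize}
\end{theorem}

In particular Grove's question is settled in each of the following cases:
\begin{itemize}
\item $M/G$ has no boundary, with no restriction on $G$ or on the singularities;
\item the identity component of $G$ is abelian, so that there are no thick points;
\item $M/G$ is an orbifold.
\end{itemize}
In the last case smooth orbifold metrics satisfy (a), by the Chevalley Restriction Theorem, and they satisfy (b). So the result of \cite{Mendes12} is contained in Theorem \ref{metrics}.

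For example, the Hopf map $u:\C^2\to\R^3$ identifies $\C^2/S^1$ with $\R^3$. The smooth invariant functions are those of the form $\varphi(u)+|u|\psi(u)$ with $\varphi,\psi$ smooth. A metric on $\R^3\setminus0$ with inverse $(g^{ij})$ is induced if and only if the functions
$$g^{ij},\qquad \sum_j g^{ij}\frac{u_j}{|u|},\qquad \sum_{i,j}g^{ij}\frac{u_iu_j}{|u|^2}$$
have this form, and the eigenvalues of $(g^{ij}/|u|)$ stay bounded away from $0$ and $\infty$ near the origin.

We obtain Theorem \ref{metrics} by lifting the inverse of $g$. The lifting works for symmetric contravariant tensors of any order. An invariant section of $\Sym^kTM$ induces a section of $\Sym^kT(M_\pr/G)$, by restriction to the covectors that annihilate the orbits.

\begin{theorem}\label{tensors}
Assume $(*)$, and let $k\geq1$. A smooth section $B$ of $\Sym^kT(M_\pr/G)$ is induced by a smooth $G$-invariant section of $\Sym^kTM$ if and only if
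\begin{itemize}
\item[(a$'$)] $B(df_1,\ldots,df_k)$ extends smoothly to $M$ for all $f_1,\ldots,f_k\in C^\infty(M)^G$; and
\item[(b$'$)] $|B|_{g_0}$ is bounded near the orbit of each boundary point.
\end{itemize}
\end{theorem}

Covariant symmetric tensors are covered by raising indices with the fixed metric. If $M/G$ has no boundary, then (b$'$) is empty.

Theorem \ref{tensors} rests on an algebraic statement. Let $V$ be an orthogonal representation of a compact Lie group $K$, and put $A=\R[V]^K$. Let $E_k=E_k(V,K)$ be the $A$-module of tensors on $V_\pr/K$ that are induced by invariant \emph{polynomial} maps $V\to\Sym^kV$. Let $(\mu)\subset\C[V_\C\times V_\C]$ be the ideal generated by the components of the moment map,
$$\mu_\sigma(x,\xi)=\langle\sigma x,\xi\rangle,\qquad \sigma\in\fk,$$
where the inner product is extended complex bilinearly.

\begin{theorem}[Reflexivity Theorem]\label{reflexive}
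Let $K\subset O(V)$ be a compact group whose action on $V$ has no thick boundary points. Then $E_k$ is a reflexive $A$-module for every $k$. If $K$ is connected, then moreover the ring
$$R=\big(\C[V_\C\times V_\C]/(\mu)\big)^{K_\C}$$
is a normal Cohen--Macaulay domain.
\end{theorem}

The argument runs as follows. The absence of thick boundary points forces an inequality between the weights of $V$ and the roots of $K$. This inequality allows us to apply a theorem of Van den Bergh \cite{VdB} to every term in the invariant part of the Koszul complex of $\mu$, and we conclude that $R$ is normal. The degree $k$ part of $R$ in $\xi$ is $E_k\otimes\C$, and an argument with the $SL_2$-action that mixes $x$ and $\xi$ turns normality into reflexivity. Reflexivity reduces the lifting of polynomial tensors to a computation at boundary points. Smooth tensors are then lifted with Malgrange's theorem. For polar slices we quote \cite{Mendes16} instead of Theorem \ref{reflexive}.

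For $k=1$, Theorem \ref{tensors} holds for all actions, by Schwarz's lifting theorem \cite{Schwarz80}. The general plan of combining slices, depth of modules of covariants and Malgrange's theorem comes from that paper.

In higher order, the closest results concern \emph{$2$-large} representations. For these, Schwarz \cite{Schwarz95} lifted algebraic differential operators, and Theorem \ref{reflexive} follows from work of Herbig--Schwarz--Seaton \cite{HSS} and Fu--Liu \cite{FL}. See also \cite{HS} for tori and \cite{CHS} for copies of the standard representation of $O(n)$. In the $2$-large case the zero fibre of $\mu$ is itself a normal complete intersection. We need no such property of the zero fibre, and make no largeness assumption. A representation with a boundary point is never $2$-large. For instance, $O(n)$ acting on $\Sym^2\R^n\oplus\R^n$, $n\geq2$, is neither polar nor $2$-large, and is covered by Theorem \ref{reflexive}.

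We do not know whether $(*)$ can be dropped. For an arbitrary action, the points where it fails form a closed subset of the boundary of $M/G$, of codimension at least three in $M/G$, because representations of cohomogeneity at most two are polar. Our theorems apply to its complement. They also hold for all regular $O(n)$- and $U(n)$-actions, which need not satisfy $(*)$; see Proposition \ref{regular}.

Section \ref{sectionlifting} derives Theorems \ref{metrics} and \ref{tensors} from the Reflexivity Theorem. The latter is proved in Section \ref{sectionreflexive}.

\section{Lifting metrics and tensors}\label{sectionlifting}

We begin by recalling how to pass to a slice. Let $x\in M$, let $K=G_x$, and let $V$ be the slice representation. An invariant neighbourhood of $Gx$ is isomorphic to $U=G\times_KV$. Then $U/G=V/K$ and $C^\infty(U)^G=C^\infty(V)^K$, and the slice representations of $V$ are those of $U$. An $\mathrm{Ad}(K)$-invariant complement $\fm$ of $\fk$ in $\mathfrak g$ gives a $K$-equivariant splitting
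\begin{equation}\label{split}
TU|_V=TV\oplus(V\times\fm),
\end{equation}
whose second summand is tangent to the orbits.

It follows that a tensor on $U_\pr/G=V_\pr/K$ is induced from $U$ if and only if it is induced from $V$. Also, near each point of $V/K$, the metric $g_0$ is comparable to the metric induced by the Euclidean metric of $V$. Invariant cut-off functions show that (a$'$) passes from $M$ to $U$. Finally, local lifts of a contravariant tensor can be glued with an invariant partition of unity.

\begin{proof}[Proof of Theorem \ref{metrics} using Theorem \ref{tensors}]
The inverse of an induced metric is induced by the inverse of the metric on $M$. So (a) is necessary. So is (b), since any two invariant metrics are comparable near each orbit.

Conversely, assume (a) and (b), and let $B=g^{-1}$. By polarization $B$ satisfies (a$'$), and it clearly satisfies (b$'$). Hence on each slice $V$ it is induced by a smooth invariant map $\beta:V\to\Sym^2V$.

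We claim that $\beta(0)$ is positive definite. Let $v\in V$ be principal. For $t>0$ the point $tv$ is principal and $v$ is normal to its orbit. By (b) there is $c>0$, independent of $v$, such that $\beta(tv)(v,v)\geq c|v|^2$ for small $t$. Let $t\to0$. Since principal vectors are dense, the claim follows.

Using \eqref{split}, add to $\beta$ a positive definite $K$-invariant element of $\Sym^2\fm$, and extend the sum $G$-invariantly to $U$. The result induces $B$ and is positive definite near $Gx$. Gluing gives a positive definite invariant section of $\Sym^2TM$ that induces $B$. Its inverse is the required metric.
\end{proof}

We now prepare the proof of Theorem \ref{tensors}, starting with the strata of codimension at most one.

\begin{proposition}\label{walls}
If $B$ satisfies \textup{(a$'$)} and \textup{(b$'$)}, then it is induced by a smooth invariant tensor near the orbit of each principal or boundary point.
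\end{proposition}

\begin{proof}
At a principal point the slice representation is trivial, and there is nothing to prove. At a boundary point the slice is $\R^a\times\R^m$, with coordinates $(y,w)$, and the quotient has coordinates $y$ and $s=|w|$. Write
$$B=\sum_{j=0}^kB_j(y,s)\cdot\partial_s^{\,j},\qquad B_j(y,s)\in\Sym^{k-j}\R^a.$$
Evaluate $B$ on $j$ copies of $d(s^2)$ and on $k-j$ of the $dy_i$. By (a$'$), $s^jB_j$ extends to a smooth function of $(y,s)\in\R^a\times\R$ that is even in $s$. By (b$'$), $B_j$ is locally bounded, so $B_j$ itself extends smoothly, with parity $(-1)^j$ in $s$.

By Whitney's theorem on even functions, $B_j=\psi_j(y,s^2)$ for even $j$ and $B_j=s\,\psi_j(y,s^2)$ for odd $j$, with $\psi_j$ smooth. The tensors $\partial_s^{\,2}$ and $s\partial_s$ are induced by $\sum_i\partial_{w_i}^{\,2}$ and $\sum_iw_i\partial_{w_i}$. So each term of $B$ is induced.
\end{proof}

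Next let $V$ be an orthogonal representation of a compact group $K$, with $q=\dim V/K$. Choose homogeneous generators $p_1,\ldots,p_r$ of $A$. For a map $\beta:V\to\Sym^kV$, put
$$J\beta=\big(\beta(dp_{i_1},\ldots,dp_{i_k})\big)_{I},\qquad I=(i_1,\ldots,i_k)\in\{1,\ldots,r\}^k.$$
Thus $J$ is a matrix of polynomials, and it commutes with the action of $K$. At a principal point the $dp_i$ span the annihilator of the tangent space to the orbit. Hence $J$ identifies $E_k$ with a submodule of $A^{r^k}$.

Let $\pi:V_\C\to X=V_\C\git K_\C$ be the complex quotient. We use the following consequences of Luna's slice theorem; see \cite{Luna} and \cite[\S5]{Schwarz80}.
\begin{itemize}
\item[(L1)] Each closed orbit in $V_\C$ contains a point $z$ with stabilizer $L_\C$, for a closed subgroup $L\subset K$. The slice at $z$ is the complexification of a real $L$-representation $N$, and $N\oplus\fk\cong V\oplus\fl$ as $L$-representations.
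\item[(L2)] The pointed varieties $(X,\pi(z))$ and $(N_\C\git L_\C,0)$ have a common \'etale neighbourhood, over which $V_\C$ and $K_\C\times_{L_\C}N_\C$ become isomorphic. By the algebraic version of \eqref{split}, the modules $E_k(V,K)\otimes\C$ and $E_k(N,L)\otimes\C$ agree on this neighbourhood.
\item[(L3)] The conjugacy classes of the groups $L_\C$ define a finite stratification of $X$. The closure of the stratum of $L_\C$ is $\pi(V_\C^L)$. On the open stratum $X_\pr$, the representation $N$ is trivial.
\end{itemize}

\begin{proposition}\label{test}
Assume that $E_k$ is reflexive, and let $b\in A^{r^k}$. Suppose that $J\beta=b$ has a formal power series solution at each principal or boundary point of $V$. Then $b\in E_k$.
\end{proposition}

\begin{proof}
Let $Q=A^{r^k}/E_k$, and let $\mathfrak a\subset A$ be the annihilator of the class of $b$.

Let $x\in V$ be a principal or boundary point. Completion is faithfully flat, so $ub=J\beta$ for some polynomials $u,\beta$ with $u(x)\neq0$. Multiply this equation by $u$ and average over $K$. The average of $u^2$ is then an element of $\mathfrak a$ that is positive at $x$. So $\mathfrak a$ has no zero that is a principal or boundary point.

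Suppose $b\notin E_k$. Then $\mathfrak a$ lies in an associated prime $\fp$ of $Q$, and $\fp\neq0$ by the previous paragraph. At primes of height at least two, the normal ring $A$ and the reflexive module $E_k$ have depth at least two, so $Q$ has positive depth. Hence $\fp$ has height one.

By (L2) and (L3), over $X_\pr$ the module $E_k\otimes\C$ is the full bundle $\Sym^kTX_\pr$. This is a subbundle of the trivial bundle of rank $r^k$, because $(p_1,\ldots,p_r)$ embeds $X$ in $\C^r$. So $Q\otimes\C$ is locally free on $X_\pr$, and the zero set of $\fp$ is a hypersurface in $X$ that misses $X_\pr$.

By (L3), a component of this hypersurface has the form $\pi(V^L_\C)$. The real points $\pi(V^L)$ are Zariski dense in it, so they form a semialgebraic subset of $V/K$ of dimension $q-1$. The strata of $V/K$ other than the principal and boundary strata have dimension at most $q-2$. Hence $V^L$ contains a principal or boundary point. This point is a zero of $\mathfrak a$, a contradiction.
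\end{proof}

\begin{proposition}\label{formal}
Assume that $E_k$ is reflexive, and let $B$ be a tensor on $V_\pr/K$ satisfying \textup{(a$'$)} and \textup{(b$'$)}. Then there is a smooth invariant $\beta:V\to\Sym^kV$ such that $(B-\beta)(df_1,\ldots,df_k)$ vanishes to infinite order at $0$ for all $f_1,\ldots,f_k\in C^\infty(V)^K$.
\end{proposition}

\begin{proof}
Let $b_I=B(dp_{i_1},\ldots,dp_{i_k})$, a smooth invariant function on $V$. Let $\mathcal F\subset C^\infty(V)^{r^k}$ be the space of all $c$ for which $J\beta=c$ is formally solvable at every principal or boundary point. By Proposition \ref{walls}, $b\in\mathcal F$.

By Krull's intersection theorem, the equation is formally solvable at a point as soon as it is solvable there to every finite order. Solvability to a given order is a linear condition on a finite jet of $c$. So $\mathcal F$ is closed in the $C^\infty$ topology.

Put $e_I=\sum_a(\deg p_{i_a}-1)$, and for $t>0$ define
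$$(\delta_tc)_I(v)=t^{-e_I}c_I(tv).$$
Then $\delta_t(J\beta)=J(\beta(t\,\cdot))$, so $\delta_t$ preserves $\mathcal F$. For $d\in\mathbb Z$, let $b^{(d)}_I$ be the homogeneous term of degree $d+e_I$ in the Taylor series of $b_I$ at $0$. We have $b^{(d)}=0$ for $d\ll0$, and
$$b^{(d)}=\lim_{t\to0}\ t^{-d}\,\delta_t\Big(b-\sum_{d'<d}b^{(d')}\Big)$$
in the $C^\infty$ topology. By induction on $d$, every $b^{(d)}$ lies in $\mathcal F$.

By Proposition \ref{test}, $b^{(d)}=J\beta_d$ for an invariant polynomial $\beta_d$. Taking homogeneous parts, we may assume that $\beta_d$ is homogeneous of degree $d$; in particular it is zero for $d<0$. Borel's lemma and averaging give a smooth invariant $\beta$ with Taylor series $\sum\beta_d$. Then $b-J\beta$ vanishes to infinite order at $0$. Every smooth invariant function is a smooth function of $p_1,\ldots,p_r$ by \cite{Schwarz75}, so the chain rule finishes the proof.
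\end{proof}

The passage from formal to smooth solutions is provided by the following result; see Chapter VI of \cite{Malgrange} and of \cite{Tougeron}.

\begin{theorem2}[Malgrange]
Let $J$ be a matrix of real analytic functions on $\R^n$, and $b$ a vector of smooth functions. If $J\beta=b$ has a formal solution at every point, then it has a smooth solution on $\R^n$.
\end{theorem2}

\begin{proof}[Proof of Theorem \ref{tensors} using Theorem \ref{reflexive}]
The conditions are clearly necessary. For the converse, we first check that $E_k$ is reflexive for the slice representation $(V,K)$ at any $x\in M$.

If $x$ is not in the closure of the thick boundary points, then $V$ has no thick boundary points, since these would form a cone. Theorem \ref{reflexive} then applies to the image of $K$ in $O(V)$.

Otherwise $V$ is polar, with a section $\Sigma$ and a finite generalized Weyl group $W$, and $A=\R[\Sigma]^W$. By \cite{Mendes16}, restriction to $\Sigma$ maps the smooth $K$-invariant covariant $k$-tensors on $V$ onto the $W$-invariant ones on $\Sigma$. Symmetrizing and taking Taylor coefficients, we get
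$$E_k\cong(\R[\Sigma]\otimes\Sym^k\Sigma)^W.$$
This is a direct summand of a finite sum of copies of $\R[\Sigma]$, so it is reflexive over $A$.

Now let $B$ satisfy (a$'$) and (b$'$). It suffices to lift $B$ on a slice $V$. Put $b_I=B(dp_{i_1},\ldots,dp_{i_k})$, and let $v\in V$. The slice $N$ at $v$ is also a slice representation of $M$, so Proposition \ref{formal} applies to it. Together with \eqref{split}, it gives a smooth $K$-invariant tensor $\beta_v$ near $Kv$ such that the restriction of $b-J\beta_v$ to $N$ vanishes to infinite order at $v$. Since $b-J\beta_v$ is $K$-invariant, it vanishes to infinite order at $v$ as a function on $V$.

So $J\beta=b$ is formally solvable at every point of $V$. By Malgrange's theorem it has a smooth solution. The average of this solution over $K$ is again a solution, and it induces $B$.
\end{proof}

\section{The Reflexivity Theorem}\label{sectionreflexive}

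\subsection{General Remarks}
For a real representation $U$ of a compact group $K$ and $\lambda\in\fk$, let $\rho_U(\lambda)$ be half the sum of the absolute values of the eigenvalues of $\lambda$ on $U_\C$. We say that $(V,K)$ is \emph{$\rho$-positive} if
$$\rho_V(\lambda)>\rho_\fk(\lambda)\qquad\text{for all }\lambda\in\fk\setminus0.$$
Comparisons of such functions appear in the temperedness criterion of Benoist and Kobayashi \cite{BK}. In gauge theory this inequality says that a theory is not ``bad'' in the sense of Gaiotto and Witten \cite{GW}.

If $(N,L)$ is the slice representation at a point of $V$, or is as in (L1), then $N\oplus\fk\cong V\oplus\fl$. Therefore
\begin{equation}\label{inherit}
\rho_N-\rho_\fl=\rho_V-\rho_\fk\qquad\text{on }\fl.
\end{equation}
So $\rho$-positivity passes to slices. Taking the slice at a principal point, we see that it forces the principal isotropy groups to be finite.

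The inequality will be used through the following theorem of \cite{VdB}, which we state as in \cite[\S4.4]{SVdB}.

\begin{theorem2}[Van den Bergh]
Let $\Gamma$ be a connected complex reductive group, and $2\bar\rho$ the sum of its positive roots. Let $\cW$ be a representation with weights $\gamma_1,\ldots,\gamma_s$, such that $\cW^*$ contains a closed orbit with finite stabilizer. Let $U$ be an irreducible representation whose highest weight $\chi$ satisfies
$$\chi+2\bar\rho\ \in\ \Theta=\Big\{\sum_ia_i\gamma_i\ \Big|\ -1<a_i\leq0\Big\}.$$
Then $(\C[\cW^*]\otimes U^*)^\Gamma$ is a Cohen--Macaulay $\C[\cW^*]^\Gamma$-module.
\end{theorem2}

The proof of Theorem \ref{reflexive} has three steps.
\begin{itemize}
\item A faithful representation without thick boundary points is $\rho$-positive (Proposition \ref{positive}).
\item If $(V,K)$ is $\rho$-positive and $K$ is connected, then $R$ is a normal Cohen--Macaulay domain (Proposition \ref{normal}).
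\item If $(V,K)$ is $\rho$-positive, then every $E_k$ is reflexive (Proposition \ref{conclusion}).
\end{itemize}
Throughout, $q=\dim V/K$, and
$$Z=\{(x,\xi)\in V\times V\mid \xi\perp\fk x\}.$$
We write $Z_\pr$ for the part of $Z$ where $x$ is principal. Thus $Z_\pr/K$ is the tangent bundle of $V_\pr/K$, and has dimension $2q$.

\subsection{Representations with thin boundary}
For quotients without boundary the next statement is well known; see for example \cite{GL}. Our proof uses focal points along a generic horizontal line, in the spirit of \cite{LT}.

\begin{proposition}\label{finite}
If $K\subset O(V)$ has no thick boundary points, then its principal isotropy groups are finite.
\end{proposition}

\begin{proof}
Over a stratum of $V/K$ of dimension $s$, the semialgebraic set $Z/K$ has dimension $s+q$. Indeed its fibres are quotients of slice representations, and these have dimension $q$. The flow $(x,\xi)\mapsto(x+t\xi,\xi)$ preserves $Z$. So the classes of the pairs whose line $x+\R\xi$ meets a stratum with $s\leq q-2$ form a set of dimension at most $2q-1$. Consequently, for a dense set of $(x,\xi)\in Z_\pr$, the line contains only principal and boundary points.

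Let $x$ be principal, let $H$ be the identity component of $K_x$, and suppose that $H\neq1$. Then $V'=(V^H)^\perp$ is non-zero. The normal space at $x$ is fixed by $H$, so $V'\subset\fk x$. Let $\fk'$ be the orthogonal complement of $\fk_x+\fk^H$ in $\fk$, for an invariant inner product. The map $\sigma\mapsto\sigma x$ is an $H$-equivariant isomorphism $\fk'\to V'$.

For a normal vector $\xi$, define an endomorphism $S_\xi$ of $V'$ by $S_\xi(\sigma x)=\sigma\xi$. Up to sign it is a restriction of the shape operator of the orbit. So it is symmetric and depends continuously on $(x,\xi)\in Z_\pr$. Since $S_x=\mathrm{Id}$, we may choose $(x,\xi)$ in the dense set above with $S_\xi\neq0$.

Let $-1/t$ be a non-zero eigenvalue of $S_\xi$, and put $y=x+t\xi$. Then $\fk_y\cap\fk'\neq0$. This space is a representation of the connected group $H$ without non-zero fixed vectors, so its dimension is at least two. As $\fk_x\subset\fk_y$, we get $\dim K_y-\dim K_x\geq2$. Thus $y$ is not principal, and so it is a boundary point with $m-1=\dim K_y-\dim K_x\geq2$. This contradicts the hypothesis.
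\end{proof}

\begin{proposition}\label{positive}
If $(V,K)$ has finite principal isotropy groups and no thick boundary points, then it is $\rho$-positive.
\end{proposition}

\begin{proof}
We use induction on $\dim K$, the case of finite $K$ being empty. Put $\Delta=\rho_V-\rho_\fk$, and let $K^0$ be the identity component. Both hypotheses pass to slice representations. So by \eqref{inherit} and induction, $\Delta(\lambda)>0$ whenever $\lambda\neq0$ annihilates a vector that is not fixed by $K^0$.

It suffices to consider $\lambda$ in the Lie algebra $\ft$ of a maximal torus. The weights of $V$ have no common zero in $\ft\setminus0$. Hence the kernels of the non-zero weights cut $\ft$ into pointed polyhedral cones. On each cone $\rho_V$ is linear and $\rho_\fk$ is subadditive, so $\Delta$ is superadditive. It therefore suffices to show that $\Delta>0$ on the edges of the cones.

If $\dim\ft\geq2$, a vector $\lambda$ on an edge lies in the kernel of a non-zero weight. It then annihilates a vector that is not fixed by $K^0$, and $\Delta(\lambda)>0$.

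If $\dim\ft=1$ and $\fk$ is abelian, then $\Delta=\rho_V>0$ on $\ft\setminus0$. The remaining case is $\fk=\mathfrak{su}(2)$. Take $\lambda=\mathrm{diag}(i,-i)$, so that $\rho_\fk(\lambda)=2$. The real irreducible representations $U=\R^3$ and $U=\R^4$ have $\rho_U(\lambda)=2$, and all other non-trivial ones have $\rho_U(\lambda)>2$. So $\Delta(\lambda)\leq0$ only if $V=V^{K^0}\oplus\R^3$ or $V=V^{K^0}\oplus\R^4$. In both cases a generic point of $V^{K^0}$ is a thick boundary point, which is excluded.
\end{proof}

\subsection{The Hamiltonian reduction}
In this subsection $K$ is connected and $(V,K)$ is $\rho$-positive. Put $n=\dim V$ and $d=\dim K$, so that $q=n-d$. Let
$$\cW=V_\C\times V_\C,\qquad S=\C[\cW]^{K_\C},\qquad \Lambda=\mathrm{Spec}\,\C[\cW]/(\mu),\qquad Y=\mathrm{Spec}\,R.$$
For principal $x\in V$, the point $(x,0)\in\cW$ has closed orbit and finite stabilizer. In particular $\dim S=2n-d$.

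The following count of dimensions is similar to those in \cite{HSS,FL}.

\begin{proposition}\label{dimension}
Outside a subset of dimension at most $2q-2$, the scheme $Y$ is smooth of dimension $2q$.
\end{proposition}

\begin{proof}
Each point of $Y$ is the image of some $w\in\Lambda$ whose orbit is closed and whose stabilizer is $L_\C$, with $L\subset K$ closed. Finitely many groups $L$ suffice. Fix one, and put
$$\nu=\dim\Nor_K(L)/L=\dim(\fk/\fl)^L.$$

Regard $\mu$ as an equivariant map $\cW\to\fk_\C^*$. The image of $d\mu_w$ is the annihilator $\fl^\circ$ of $\fl_\C$. The map $\mu$ sends $\cW^L$ into $(\fl^\circ)^L$, a space of dimension $\nu$. Taking $L$-invariants in $d\mu_w$ shows that this restriction is a submersion at $w$. So $\Lambda\cap\cW^L$ has dimension $2\dim V^L-\nu$ at $w$. The normalizer of $L_\C$ acts on the set of such $w$ with orbits of dimension $\nu$. Hence the image of this set in $Y$ has dimension at most $2(\dim V^L-\nu)$.

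The real quotient $V^L/\Nor_K(L)$ has dimension at least $\dim V^L-\nu$. It maps to $V/K$ with finite fibres \cite[II.5.7]{Bredon}. Thus $\dim V^L-\nu\leq q$, and it remains to show that $Y$ is smooth of dimension $2q$ at the image of $w$ when equality holds.

In that case $V^L$ contains a principal point. So $L$ is finite, and as an $L$-representation $V$ is the sum of $\fk$ and a trivial representation of dimension $q$. Since $L$ is finite, $\mu$ is a submersion at $w$, and $\Lambda$ is smooth there. The slice $T_w\Lambda/\fk_\C w$ has the character of $2V-2\fk$, so it is trivial of dimension $2q$. Luna's slice theorem finishes the proof.
\end{proof}

\begin{proposition}\label{normal}
The ring $R$ is a normal Cohen--Macaulay domain of dimension $2q$.
\end{proposition}

\begin{proof}
The invariant part of the Koszul complex of $\mu$ is a complex of finitely generated torsion-free $S$-modules
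$$0\to C_d\to\cdots\to C_1\to C_0=S,\qquad C_j=\Big(\C[\cW]\otimes\bigwedge\nolimits^j\fk_\C\Big)^{K_\C}.$$
Its zeroth homology is $R$, and all its homology is supported on $Y$.

We apply Van den Bergh's theorem to $\cW$ and the irreducible summands of $\bigwedge^j\fk_\C$. Both $\cW$ and $\bigwedge^j\fk_\C$ are self-dual, so the duals in its statement play no role. Regard weights as real linear forms on $\ft$. The weights of $\cW$ are those of $V_\C$ taken twice, and they come in opposite pairs. So the support function of the convex set $\overline\Theta$ is $2\rho_V$.

A weight $\chi$ of $\bigwedge^j\fk_\C$ is a sum of distinct roots, and so is $2\bar\rho$. Therefore
$$(\chi+2\bar\rho)(\lambda)\leq2\rho_\fk(\lambda)<2\rho_V(\lambda)\qquad\text{for all }\lambda\in\ft\setminus0.$$
Hence $\chi+2\bar\rho$ lies in the interior of $\overline\Theta$. This interior is the image of the open cube $\{-1<a_i<0\}$, so it lies in $\Theta$. Thus every $C_j$ is Cohen--Macaulay. Being torsion-free, it has depth at least $\mathrm{ht}\,\fp$ at each prime $\fp$ of $S$.

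By Proposition \ref{dimension}, $Y$ has codimension at least $(2n-d)-2q=d$ in $\mathrm{Spec}\,S$. Suppose that the homology in positive degrees is non-zero, and localize at a minimal prime $\fp$ of its support. Then this homology has finite length, and $\mathrm{depth}\,(C_j)_\fp\geq\mathrm{ht}\,\fp\geq d\geq j$ for every $j$. The acyclicity lemma \cite[Lemme 1.8]{PS} says that under these conditions the localized complex is exact in positive degrees, a contradiction.

So $C_\bullet$ is a resolution of $R$ of length $d$. It follows that $R$ has depth at least $(2n-d)-d=2q$ at every maximal ideal. By Proposition \ref{dimension}, $R$ is then Cohen--Macaulay of pure dimension $2q$, and regular in codimension one. By Serre's criterion it is normal. Since $R$ is non-negatively graded by total degree, with only the constants in degree zero, $Y$ is connected. Hence $R$ is a domain.
\end{proof}

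Regard $A$ as a subring of $R$, consisting of functions of $x$ alone. Let $A_+\subset A$ be the ideal of invariants that vanish at $0$.

\begin{proposition}\label{nullfibre}
If $q\geq2$, the zero set of $A_+$ in $Y$ has codimension at least two.
\end{proposition}

\begin{proof}
The canonical Poisson bracket of $\cW$ descends to $R$. The group $SL_2(\C)$ acts on $\cW=V_\C\otimes\C^2$, commutes with $K_\C$ and preserves $\mu$. So it acts on $Y$. This action is generated by the Hamiltonian vector fields of $\langle x,x\rangle$, $\langle x,\xi\rangle$ and $\langle\xi,\xi\rangle$, which span an irreducible $SL_2$-submodule of $R$.

Consider the set
$$\Omega=\big\{[x,\xi]\in Y\ \big|\ \pi(sx+t\xi)=\pi(0)\text{ for some }[s:t]\in\C P^1\big\}.$$
It is $SL_2$-invariant, and it is closed because it is the projection of a closed subset of $Y\times\C P^1$.

We claim that $\Omega\neq Y$. Since $q\geq2$, there is a real pair $(x,\xi)\in Z$ of linearly independent vectors. A non-zero complex combination of them has the form $u+iv$, with $u,v$ in their real span. Then $\langle\sigma u,v\rangle=0$ for all $\sigma\in\fk$. This says that $u+iv$ is a critical point of the Hermitian norm on its $K_\C$-orbit. By the Kempf--Ness theorem \cite{KN} that orbit is closed, so $\pi(u+iv)\neq\pi(0)$. This proves the claim.

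Suppose now that $A_+$ vanishes on an irreducible hypersurface $D\subset Y$. Then $D\subset\Omega$, and $Y$ is irreducible, so $D$ is a component of $\Omega$. Hence $D$ is $SL_2$-invariant. As $\langle x,x\rangle$ vanishes on $D$, so do all three Hamiltonians.

Since $Y$ is normal, both $Y$ and $D$ are smooth at a general point $y\in D$. Let $h$ be a local equation of $D$ there. Along $D$, the Hamiltonian vector field of a function $ah$ equals $a\{h,\cdot\}$. So the $SL_2$-orbits in $D$ have dimension at most one. A one-dimensional orbit of $SL_2$ is a projective line, which cannot lie in an affine variety. Hence $D$ is fixed pointwise.

The $SL_2$-module $T_yY$ thus contains a trivial submodule of codimension one, and so it is trivial. By complete reducibility $SL_2$ acts trivially on the local ring at $y$, and hence on $Y$. This is false, because the non-zero function $\langle x,x\rangle$ is not invariant.
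\end{proof}

\subsection{Reflexivity}
In view of Propositions \ref{finite}, \ref{positive} and \ref{normal}, the next statement completes the proof of Theorem \ref{reflexive}.

\begin{proposition}\label{conclusion}
If $(V,K)$ is $\rho$-positive, then $E_k(V,K)$ is reflexive for every $k\geq0$.
\end{proposition}

\begin{proof}
We argue by induction on $\dim K$, after two reductions.

First, $E_k(V,K)$ is the $K/K^0$-invariant part of $E_k(V,K^0)$, and so it is a direct summand as an $A$-module. The ring $\R[V]^{K^0}$ is a finite normal extension of $A$, so reflexive modules over it are reflexive over $A$. We may therefore assume that $K$ is connected.

Second, if $V=V^K\oplus V'$, then
$$E_k(V,K)=\bigoplus_{j=0}^k\R[V^K]\otimes\Sym^{k-j}(V^K)\otimes E_j(V',K).$$
So we may assume that $V^K=0$. This also disposes of the case $\dim K=0$. If $q\leq1$, then $A=\R[\langle x,x\rangle]$ is a principal ideal domain, and the torsion-free module $E_k$ is free. Assume from now on that $q\geq2$. It suffices to prove that $E=E_k\otimes\C$ is reflexive.

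Let $R_k\subset R$ be the part of degree $k$ in $\xi$. A polynomial map $V_\C\to\Sym^kV_\C$ is the same as a polynomial on $\cW$ of degree $k$ in $\xi$. The elements of $(\mu)$ vanish on $Z$, so we get a surjection $R_k\to E$. An element of its kernel vanishes on $Z_\pr/K$. This is a set of real points of $Y$ of dimension $2q$, so it is Zariski dense in the irreducible variety $Y$. Since $R$ is reduced, $R_k\cong E$.

Every non-zero closed orbit in $V_\C$ has a stabilizer of dimension less than $\dim K$, because $K$ is connected and $V^K=0$. By \eqref{inherit} the corresponding slice is $\rho$-positive. By induction and (L2), $E$ is reflexive away from $\pi(0)$.

Now let $B$ be an element of the double dual of $E$. Then $A_+^jB\subset E=R_k$ for some $j$. So $B$ is a rational function on $Y$, homogeneous of degree $k$ in $\xi$, and regular outside the zero set of $A_+$. That set has codimension at least two by Proposition \ref{nullfibre}, and $Y$ is normal. Hence $B\in R_k=E$.
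\end{proof}

\subsection{Thick boundary}
The second assertion of Theorem \ref{reflexive} can fail when there are thick boundary points. For $SU(2)$ acting on $\R^4$, it is well known that $Y$ is the union of two quadric cones. The first assertion, however, sometimes persists. Recall that an action of $O(n)$ or $U(n)$ is \emph{regular} if each isotropy group is conjugate to a standard subgroup $O(l)$ or $U(l)$, whose slice representation is the sum of a trivial representation and copies of the standard one.

\begin{proposition}\label{regular}
Theorems \ref{metrics} and \ref{tensors} hold for regular $O(n)$- and $U(n)$-actions, without assuming $(*)$.
\end{proposition}

\begin{proof}
In Section \ref{sectionlifting}, hypothesis $(*)$ was used only to show that $E_k$ is reflexive for each slice representation. Consider $O(l)$ acting on $V=(\R^l)^j\oplus\R^a$, trivially on $\R^a$. If $l<j$ there are no boundary points, and if $l=j$ all boundary points have $m=1$. In these cases Theorem \ref{reflexive} applies.

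If $l>j$, let $V'=(\R^j)^j\oplus\R^a\subset V$, with the action of $O(j)$. By the first fundamental theorem of invariant theory, restriction gives an isomorphism $\R[V]^{O(l)}\to\R[V']^{O(j)}$ and a surjection $\R[V\times V]^{O(l)}\to\R[V'\times V']^{O(j)}$. The gradient of an invariant function at a point of $V'$ is fixed by $O(l-j)$, so it lies in $V'$. Hence $E_k(V,O(l))=E_k(V',O(j))$, which is reflexive.

The same proof works for $U(l)$, with $m=2$ in place of $m=1$.
\end{proof}

\end{document}
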